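# Electroweak $t\bar tW^\pm$ production beyond $\mathcal O(\alpha_s\alpha^3)$: matching and central jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Event generators disagree strongly on the rapidity of the hardest jet in electroweak $t\bar tW^\pm$ production. We show that the $tW$-scattering channel has infrared-finite factorisable NLO QCD corrections without any jet cut. This gives a matching prescription whose ambiguities in jet observables start at $\mathcal O(\alpha_s^3\alpha^3)$ instead of $\mathcal O(\alpha_s^2\alpha^3)$. For this channel we derive the leading logarithm of the hardest-jet rapidity distribution at $\mathcal O(\alpha_s^2\alpha^3)$, with exact top-mass dependence. A global-recoil shower has the wrong coefficient for every starting scale. Finally, we prove closed-form upper and lower bounds on the central-jet probability. They hold to all orders at leading-logarithmic and leading-colour accuracy, including non-global logarithms. All results are analytic.

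## 1 Introduction

The $t\bar tW^\pm$ final state is a major source of same-sign leptons at the LHC, and it gives access to $tW\to tW$ scattering [1]. Because of this subprocess, the electroweak (EW) production mode grows from about 1% of the QCD Born cross section at $\mathcal O(\alpha^3)$ to about 12% at $\mathcal O(\alpha_s\alpha^3)$ [2]. ATLAS now searches for this mode directly, but simulates it at leading order [3].

The QCD production mode is known at NNLO [4] and with multi-jet merging [5,6]. To our knowledge, all predictions for the EW mode stop at $\mathcal O(\alpha_s\alpha^3)$ [2,5,7–9]. At this order Refs. [8,9] found that the rapidity distribution of the hardest jet departs from fixed order by about 50% in Powheg-Box, 100% in Sherpa and over 200% in MG5_aMC@NLO. Ref. [8] named the effectively leading-order accuracy and the colour-singlet exchange as likely causes.

Several ideas that we use come from related processes. The separation of colour lines is standard in vector-boson fusion and single-top production [10], where the shortcomings of global recoil are also known [11,12]. Jets regulated by the $W$ mass were treated separately in the QCD mode in Ref. [5]. Non-global logarithms [13] have been resummed numerically for massive quarks [14], and their convergence and asymptotics have been studied for massless ones [15]. We are not aware of earlier two-sided bounds of the kind given here.

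Below we first raise the formal accuracy of the matched EW prediction by one order, within the factorisable approximation. We then determine the central radiation on which the generators disagree.

## 2 Outline of the calculation

### Two channels

Consider $q(a)\,g(b)\to q'(j)\,t(1)\,\bar t(2)\,W$ at order $g_se^3$, with $N$ colours. The gluon attaches either to the light line or to the top line:

$$
\mathcal M=T^b_{ja}\,\delta_{12}\,\mathcal M_A+\delta_{ja}\,T^b_{12}\,\mathcal M_S,\qquad 
\sum_{\rm colours}|\mathcal M|^2=N^2C_F\left(|\mathcal M_A|^2+|\mathcal M_S|^2\right). \tag{1}
$$

The interference vanishes because ${\rm Tr}\,T^b=0$. The amplitude $\mathcal M_A$ is a correction to $q\bar q'$ annihilation, while $\mathcal M_S$ contains $tW$ scattering.

To extend this separation, we couple the light line and the top line to two independent copies of QCD, called $\ell$ and $h$. All other quark lines are taken to be EW neutral. This selects a gauge-invariant set of diagrams, which we call *factorisable*. It contains two channels:

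- In the annihilation channel $A$, both incoming partons belong to $\ell$.
- In the scattering channel $S$, one belongs to $\ell$ and the other to $h$.

Both copies use the physical coupling and parton densities. Collinear evolution does not mix the channels. Two incoming $h$ partons give $t\bar tWW^*$ production, which is a separate process.

Through $\mathcal O(\alpha_s\alpha^3)$, $A+S$ is the entire EW mode of Refs. [8,9]. At $\mathcal O(\alpha_s^2\alpha^3)$ we omit photon-initiated terms, EW couplings to a third quark line (open or closed), and colour-suppressed terms. The last group consists of identical-quark interferences and of terms in which gluons join the two lines. In particular, no mixing with EW corrections to the QCD mode remains.

### Finiteness without a jet cut

*Channel $S$ is finite at LO and NLO when integrated over all momenta $p_j$, including those that are soft or collinear to either beam.*

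**Tree-level denominators.** Split any final state into sets $X$ and $X'$, and define $\hat t=(p_a-P_X)^2$ and $\hat u=(p_a-P_{X'})^2$. Two-body kinematics gives

$$
\hat t\hat u=\hat s\,p_{T,X}^2+M_X^2M_{X'}^2,\qquad \hat t+\hat u=M_X^2+M_{X'}^2-\hat s .
$$

Both invariants therefore lie in $[-\hat s,0]$, and

$$
-\hat t\ \ge\ M_X^2M_{X'}^2/\hat s . \tag{2}
$$

A propagator that separates $a$ from $b$ is thus spacelike. At fixed collider energy it is bounded, unless it is massless and one of the two sets contains only massless partons. At Born level such a set must be $\{j\}$. Since $j$ cannot attach to $b$, the propagator carries momentum $p_a-p_j$. The light line changes electric charge, so this propagator is a $W$ and is bounded as well.

The other Born propagators are massless quarks carrying the momentum of a pair $jW$, $tW$ or $\bar tW$. Their virtuality is at least $M_W^2$. Hence $\mathcal M_S$ is bounded on the whole phase space.

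With one more parton $k$, the same argument leaves only the following denominators that can vanish:

- On the light line: $p_a\cdot k$ and $p_j\cdot k$. If $a$ is a gluon, they are $p_a\cdot k$ and $p_a\cdot p_j$.
- On the top line: $p_b\cdot k$ and $p_{1,2}\cdot k$.

**Momentum maps.** We use a map of Catani–Seymour type [16] on each line. With $(p,P)=(p_a,p_j)$ for $\ell$ and $(p,P)=(p_b,p_1+p_2)$ for $h$, set

$$
1-x=\frac{P\cdot k}{p\cdot(P+k)},\qquad \tilde p=xp,\qquad \tilde P=P+k-(1-x)p . \tag{3}
$$

Then $\tilde P^2=P^2$ and $\tilde P-\tilde p=P+k-p$. The top quarks are boosted from $P$ to $\tilde P$. Each map leaves the other line and the $W$ unchanged, so the two maps commute.

**Top-line corrections.** Here the light line enters only through the bounded currents of the Born amplitude. The subtraction terms involve $p_1\cdot p_2\ge m_t^2$ and $p_b\cdot p_{1,2}\ge m_t^2/2$, where the second inequality follows from Eq. (2). The usual massive subtraction [16] therefore applies uniformly in $p_j$.

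**Light-line real corrections.** We must control the limit $Q^2=2\tilde p_a\cdot\tilde p_j\to0$. Let $u=p_a\cdot k/p_a\cdot(p_j+k)$ and $r=(1-x)/x$. The map is inverted by $|a\rangle=|\tilde a\rangle/\sqrt x$ and

$$
|j\rangle=\sqrt{1-u}\,|\tilde\jmath\rangle+\sqrt{ur}\,e^{i\phi}|\tilde a\rangle,\qquad 
|k\rangle=\sqrt u\,|\tilde\jmath\rangle-\sqrt{(1-u)r}\,e^{i\phi}|\tilde a\rangle . \tag{4}
$$

The radiation measure is proportional to $Q^2\,du\,dx\,d\phi$. The production threshold keeps $x$ away from zero.

Write the light line as $\langle j|\Gamma|a]$, and take a positive-helicity gluon with reference momentum $p_j$. Emission from $j$ then vanishes. Emission from $a$ is proportional to $\langle j|\Gamma\,\gamma\!\cdot\!(p_a-k)|j\rangle/(\langle ak\rangle\langle kj\rangle)$. Emission from an internal quark has only the denominator $\langle kj\rangle$ of the polarisation vector. Thus

$$
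\mathcal M_+=\frac{\langle aj\rangle}{\langle ak\rangle\langle kj\rangle}f_1+\frac{f_2}{\langle ak\rangle}+\frac{f_3}{\langle kj\rangle}, \tag{5}
$$

where each $f_i$ is a polynomial in the spinors divided by denominators that stay away from zero. The opposite helicity, with reference $p_a$, has the same form with square brackets.

By Eq. (4), the products $\langle aj\rangle$, $\langle ak\rangle$ and $\langle kj\rangle$ equal $Q\sqrt{(1-u)/x}$, $Q\sqrt{u/x}$ and $Q\sqrt r$, up to phases independent of $u$ and $x$. Consequently

$$
\mathcal N(u,x)=Q^2u(1-x)\sum|\mathcal M|^2 \tag{6}
$$

is smooth in $\sqrt u$, $\sqrt{1-u}$ and $\sqrt{1-x}$. Its derivatives are bounded uniformly in the Born point.

After subtraction, the numerator of the real integrand is

$$
\mathcal N(u,x)-\mathcal N(0,x)-\mathcal N(u,1)+\mathcal N(0,1)=\mathcal O\big(\sqrt{u(1-x)}\big).
$$

Its integral against $du\,dx/[u(1-x)]$ is uniformly bounded. The boundary terms are bounded in the same way, apart from the factor $(\mu^2/Q^2)^\epsilon$, which produces at most $\ln^2Q$. The gluon-initiated process follows by crossing, with $u(1-u)$ in place of $u(1-x)$.

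**Light-line virtual corrections.** Only the quark form factor and the box with two EW vertices are sensitive to $Q\to0$. The form factor is logarithmic. The box has two additional infrared regions:

- If the loop momentum is collinear to both $p_a$ and $p_j$, the measure scales as $Q^4$ and three propagators give $Q^{-6}$. Both gluon vertices are proportional to $p_a^\mu$ at leading power, so their contraction supplies $Q^2$.
- If $p_j$ and the loop momentum are both soft, of order $\eta$, the measure, propagators and numerator scale as $\eta^4$, $\eta^{-5}$ and $\eta$ relative to the Born amplitude.

Both regions are logarithmic. Once the standard poles have cancelled, the NLO weight therefore grows at most as a power of $\ln Q$. This is integrable against $d^3p_j/E_j$, which establishes the claim.

### Matching

Channel $S$ can now be generated as a process of its own, with no generation cut or merging scale. Let $B$ be its Born weight, $V$ the virtual term including collinear counterterms, and $R_c$ the real term on line $c=\ell,h$. The gluon-initiated light-line term is shared between its two Born flavours with weights $1-u$ and $u$.

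Let $R_c^s\le R_c$ contain the singular limits and be bounded by a constant times the soft-collinear approximation, as in Ref. [8]. This prevents zeros of $B$ from enhancing $R_c^s/B$. We apply the Powheg method [17] with one emission on each line, as is done for resonances in Ref. [18]:

$$
\sigma_S[O]=\int d\Phi\,\bar B\,K_\ell K_hO+\sum_c\int d\Phi\,d\Phi_c\,(R_c-R_c^s)\,O_c , \tag{7}
$$

$$
\bar B=B+V+\sum_c\int d\Phi_c\,R_c^s,\qquad 
K_cO=O+\int d\Phi_c\,\frac{R_c^s}{B}\,\Delta_c(k_c)\,(O_c-O).
$$

Here $O_c$ is the infrared-safe observable after an emission of hardness $k_c$, and $\Delta_c(k)=\exp[-\int d\Phi_c\,\theta(k_c-k)R_c^s/B]$. The product $K_\ell K_h$ is well defined because the maps commute. The subsequent shower on line $c$ is vetoed above $k_c$.

The factor $O_c-O$ removes the singular limits, so we may set $\Delta_c=1$ at relative order $\alpha_s$. The terms containing $R^s_c$ then add up to $R_c^s\,[O+(O_c-O)-O_c]=0$. The vetoed shower contributes only at relative order $\alpha_s^2$ [17]. Since $B$ is of order $\alpha_s\alpha^3$,

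$$
\sigma_S[O]=\int d\Phi\,(B+V)\,O+\sum_c\int d\Phi\,d\Phi_c\,R_c\,O_c+\mathcal O(\alpha_s^3\alpha^3). \tag{8}
$$

In channel $A$ every internal EW boson carries the top pair, so its virtuality is at least $4m_t^2$ and only QCD singularities occur. For observables that require a jet, the Powheg construction for a vector boson plus a jet [19] applies to the one-parton configurations of $A$. It gives the analogue of Eq. (8).

Hardest-jet distributions are thus NLO accurate in the whole factorisable EW mode. **Their dependence on the damping parameters, shower starting scale and recoil scheme begins at $\mathcal O(\alpha_s^3\alpha^3)$.** In Refs. [8,9] it begins at $\mathcal O(\alpha_s^2\alpha^3)$. Only tree and one-loop QCD amplitudes are needed.

## 3 Inclusive $t\bar tW$ production

As in Ref. [9], we keep the top quarks and the $W$ stable. We accept anti-$k_T$ jets of radius $R=0.4$ with $p_T>p_0=25$ GeV and $|y|<Y=2.5$. We consider channel $S$, with the incoming quark moving towards positive rapidity, and write $Y'=Y-R$.

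### Rapidity of the hardest jet

Colour conservation on each line fixes all colour correlations. The probability to emit a soft gluon $k$ at rapidity $y$ is

$$
dP=\frac{\alpha_s}{2\pi}\frac{dk_T}{k_T}\,dy\,\rho(y),\qquad 
\rho=C_F\,\omega_{aj}+\frac N2(\omega_{b1}+\omega_{b2})-\frac{\omega_{12}}{2N}, \tag{9}
$$

where $\omega_{in}$ is the azimuthal average of

$$
w_{in}=-k_T^2\left(\frac{p_i}{p_i\cdot k}-\frac{p_n}{p_n\cdot k}\right)^2\ge0 .
$$

Define

$$
c_i=m_{T,i}\cosh(y-y_i),\qquad s_i=m_{T,i}\sinh(y-y_i),\qquad D_i=\sqrt{m_i^2+s_i^2}.
$$

Each eikonal denominator has the Fourier series

$$
\frac{k_T}{p_i\cdot k}=\frac1{D_i}\sum_{l\in\mathbb Z}\left(\frac{p_{T,i}}{c_i+D_i}\right)^{|l|}e^{il(\phi-\phi_i)} .
$$

The average of a product of two such series is a geometric sum. Using $p_{T,i}^2=c_i^2-D_i^2$, we find for arbitrary masses

$$
\omega_{in}=\frac{2p_i\cdot p_n\,(c_i/D_i+c_n/D_n)}{p_i\cdot p_n+s_is_n+D_iD_n}-\frac{m_i^2c_i}{D_i^3}-\frac{m_n^2c_n}{D_n^3}. \tag{10}
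$$

In particular, for $i=1,2$,

$$
\omega_{aj}=\frac4{|e^{2(y_j-y)}-1|},\qquad 
\omega_{bi}=\frac{2(c_i-s_i)}{D_i}-\frac{m_t^2c_i}{D_i^3}=\frac{dF_i}{dy},\qquad 
F_i=2\ln\frac{D_i+s_i}{D_i+c_i}-\frac{s_i}{D_i}. \tag{11}
$$

*Through $\mathcal O(\alpha_s^2\alpha^3)$ and for $|y|<Y'$, the spectrum of the hardest accepted jet obeys*

$$
\lim_{p_T\to0}\,p_T\frac{d^2\sigma_S}{dp_T\,dy}=\frac{\alpha_s}{2\pi}\int d\Phi\,B\,\theta(|y_j|-Y)\,\big[\rho(y)+\rho(-y)\big]. \tag{12}
$$

The two terms account for the two beam assignments. The right-hand side is the coefficient of $\ln(1/p_0)$ in the rapidity distribution.

To derive Eq. (12), note that soft jets containing a quark are power suppressed by the estimates of Section 2. The jet is therefore a soft gluon. It is the hardest accepted jet only if the quark $j$ is still softer, a region of vanishing measure, or if $|y_j|>Y$.

In the second case $|y-y_j|>R$, so no clustering occurs. Boundedness of Eq. (6) then gives $k_T^2|\mathcal M|^2\le C(1+k_T/E_j)$ on the light line. On the top line $k_T^2|\mathcal M|^2$ is bounded. Both bounds are integrable, so the soft limit (9) can be taken under the Born integral.

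We now compare with the default global-recoil initial-state shower of Pythia 8 [11]. Write $k=\xi_ap_a+\xi_bp_b+k_\perp$. An emission from $a$ has virtuality $\xi_b\hat s$ and $1-z=\xi_a+\xi_b$. Its soft limit is

$$
dP_a=\frac{\alpha_s}{2\pi}\,\frac{d\xi_b}{\xi_b}\,\frac{2C_F\,d\xi_a}{\xi_a+\xi_b}.
$$

Emission from $b$ follows from $a\leftrightarrow b$ and $C_F\to N$. Let $y_{\rm cm}$ be the rapidity of the partonic system. Since $\xi_a/\xi_b=e^{2(y-y_{\rm cm})}$ and $d\ln\xi_a\,d\ln\xi_b=2\,d\ln k_T\,dy$,

$$
\rho_{\rm ISR}=2(N+C_F)-2(N-C_F)\tanh(y-y_{\rm cm})\ \ge\ 4C_F . \tag{13}
$$

Final-state showering only adds to this rate. In contrast, the QCD result (9) vanishes exponentially for $y_{1,2}\ll y\ll y_j$. Table 1 evaluates both formulas.

| | $y=-1$ | $y=0$ | $y=1$ |
|---|---|---|---|
| $\rho$, top quarks at rest | 9.3 | 3.0 | 0.17 |
| $\rho$, back-to-back top quarks with $p_T=m_t$ | 10.9 | 4.0 | 0.58 |
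| $\rho_{\rm ISR}$ | 11.2 | 8.7 | 6.1 |

*Table 1: Emission densities for $y_1=y_2=0$ and $y_j\to\infty$. The last row uses $y_{\rm cm}=0$ and increases for $y_{\rm cm}>0$.*

The $\mathcal O(\alpha_s\alpha^3)$ calculation lacks the positive logarithm (12) altogether, so agreement with it does not validate a generator. Global recoil produces the logarithm with too large a coefficient between the top quarks and the forward jet. The starting scale changes only the argument of the logarithm, so no choice of it corrects this coefficient. The prescription (7) contains the correct one by Eq. (8).

### Central jets to all orders

Let $P_0$ be the probability that a Born configuration with $y_j>Y$ has no accepted jet. We use the established description of the leading logarithms at large $N$ [13,14]. It is a Markov cascade in

$$
\tau=\frac N\pi\int_{p_0}^{\mu_h}\frac{dk_T}{k_T}\,\alpha_s(k_T),
$$

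where $\mu_h$ is a hard scale. Each colour dipole $(i,n)$ independently emits a gluon with probability $\frac14w_{in}\,d\tau\,dy\,d\phi/2\pi$, and is then replaced by two dipoles. The initial dipoles $(a,j)$, $(b,1)$ and $(b,2)$ grow into three independent chains.

*For every $\tau\ge0$,*

$$
\boxed{\;L_j\left[\frac{e^{-\gamma_E\tau}\,4^{-\tau^2}}{\Gamma(1+\tau)}\right]^2e^{-\tau(G_1+G_2)}\ \le\ P_0\ \le\ e^{-\tau(H_1+H_2)}\;} \tag{14}
$$

*where*

$$
\begin{aligned}
H_i&=\tfrac14\big[F_i(Y')-F_i(-Y')\big]+\tfrac12\ln(1-\delta_i^2), &
\delta_i&=\frac{p_{T,i}}{m_{T,i}}\,e^{|y_i|-Y'},\\
G_i&=\tfrac12\ln(1+\lambda_i^{-2})-\frac{1}{2(1+\lambda_i^2)}, &
\lambda_i^2&=\frac{m_t^2}{2(c_i-s_i)(c_i+p_{T,i})}\bigg|_{y=-Y},\\
L_j&=1-\frac{16^\tau-1}{2(e^{y_j-Y}-1)} .
\end{aligned}
$$

*If $\delta_i\ge1$, set $H_i=0$.*

**Upper bound.** With strongly ordered emissions, any gluon in the strip $|y|<Y'$ produces an accepted jet. It suffices to show that, while the strip is empty, the chain from $b$ to top quark $i$ emits into it at a rate of at least $H_i$. Let $n$ be the colour neighbour of the top quark.

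Suppose first that $y_n<-Y'$. Inside the strip $D_n=s_n$. Define $Z_n=s_n(s_i+D_i)/(p_n\cdot p_i)$, so that $d\ln Z_n/dy=c_n/s_n+c_i/D_i>0$. Equation (10) becomes

$$
\omega_{ni}=-\frac{d}{dy}\left[2\ln\left(1+\frac1{Z_n}\right)+\frac{s_i}{D_i}\right]. \tag{15}
$$

We compare this with the case $n=b$. With $v=p_{T,i}/m_{T,i}$,

$$
\frac1{Z_n}=\frac{\kappa(y)}{Z_b},\qquad 
\kappa(y)=\frac{1-2v\,e^{y_n-y_i}\cos(\phi_n-\phi_i)+e^{2(y_n-y_i)}}{1-e^{2(y_n-y)}} .
$$

Denote the values of $\kappa$ and $Z_b$ at $y=\pm Y'$ by $\kappa_\pm$ and $Z_\pm$. Then $\kappa_+\le\kappa_-$ and $Z_-<Z_+$. With $\zeta=e^{y_n+Y'}<1$,

$$
\kappa_-\ \ge\ \frac{(1-\delta_i\zeta)^2}{1-\zeta^2}=1-\delta_i^2+\frac{(\zeta-\delta_i)^2}{1-\zeta^2}\ \ge\ 1-\delta_i^2 .
$$

The function $f(\kappa)=(1+\kappa/Z_-)/(1+\kappa/Z_+)$ is increasing, and $f(\kappa)\ge\kappa f(1)$ for $\kappa\le1$. Integrating Eq. (15) therefore gives

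$$
\int_{-Y'}^{Y'}dy\,(\omega_{ni}-\omega_{bi})\ \ge\ 2\ln\frac{f(\kappa_-)}{f(1)}\ \ge\ 2\ln(1-\delta_i^2). \tag{16}
$$

The dipole $(n,i)$ alone thus emits at a rate of at least $H_i$.

Suppose now that $y_n>Y'$. By reflection, Eq. (16) holds with $\omega_{bi}$ replaced by $\omega_{ai}=\omega_{bi}+4s_i/D_i\ge\omega_{bi}-4$. The chain starts at $b$, so it also contains a massless dipole $(n',n'')$ that spans the strip. For this dipole Eq. (10) gives

$$
\omega_{n'n''}=2\coth|y-y_{n'}|+2\coth|y-y_{n''}|\ge4 .
$$

The two dipoles together again emit at a rate of at least $H_i$. All other rates are non-negative, which proves the upper bound.

**Lower bound.** There is no accepted jet if no gluon has $|y|<Y$. We bound the probability of this event through the lengths of the chains.

In a stereographic coordinate $z$, in any frame, a massless dipole emits with probability

$$
d\tau\,\frac{d^2z}{2\pi}\,\frac{|z_1-z_2|^2}{|z-z_1|^2|z-z_2|^2}.
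$$

Let $M(\sigma)$ be the Euclidean length of the resulting chain after a time $\sigma$, divided by its initial length. Scale invariance makes its distribution independent of the initial dipole. The triangle inequality gives $M\ge1$. Length is an eigenfunction of the dipole kernel [20]:

$$
\int\frac{d^2z}{2\pi}\frac{|z_1-z_2|^2}{|z-z_1|^2|z-z_2|^2}\big(|z-z_1|+|z-z_2|-|z_1-z_2|\big)=4\ln2\;|z_1-z_2| .
$$

The integrand is non-negative, so a collinear regulator can only lower the growth. Together with Jensen's inequality this gives

$$
\langle M(\sigma)\rangle\le16^\sigma,\qquad \langle\ln M(\sigma)\rangle\le\sigma\ln16 . \tag{17}
$$

For the light chain take $z=e^{-y+i\phi}$. Its ends lie at $z=0$ and $|z|=e^{-y_j}$. To reach $|z|>e^{-Y}$ it needs a length above $2e^{-Y}-e^{-y_j}$, that is, $M-1>2(e^{y_j-Y}-1)$. Markov's inequality applied to $M-1$ gives the factor $L_j$.

For the chain from $b$ to $i$ we work in the rest frame of the top quark. The dipole ending on the top emits at an angle $\theta$ from its massless end. In terms of $\lambda=\tan(\theta/2)$, the probability is

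$$
d\tau\,\frac{d\lambda}{\lambda(1+\lambda^2)^2}. \tag{18}
$$

This does not depend on the direction of the massless end, so these emissions form a Poisson process.

Each such emission, at time $\tau'$, leaves behind a massless dipole. In the stereographic coordinate centred on one of its ends, this dipole has length $\lambda$. It grows independently to the length $\chi=\lambda M(\tau-\tau')$. Half the angle between two directions never exceeds their stereographic distance. Hence every gluon of the chain lies at an angle $\theta_b\le2\sum\chi$ from $b$.

On the other hand, any direction $k$ with $y>-Y$ satisfies

$$
\sin^2\frac{\theta_b}2=\frac{m_t^2\;p_b\cdot k}{2\,(p_i\cdot p_b)(p_i\cdot k)}\ \ge\ \frac{m_t^2}{2(c_i-s_i)(c_i+p_{T,i})}\ \ge\ \lambda_i^2 ,
$$

because $(c_i-s_i)(c_i+p_{T,i})$ decreases with $y$. The chain therefore stays outside the acceptance whenever $\sum\chi<\lambda_i$.

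The lengths $\chi$ also form a Poisson process. The integral of Eq. (18) over $\lambda>\lambda_i/M$ is at most $(G_i+\ln M)\,d\tau$. By Eq. (17), the mean number of lengths above $\lambda_i$ is at most $\tau G_i+\tau^2\ln4$. There is none with probability at least $e^{-\tau G_i}\,4^{-\tau^2}$.

The lengths below $\lambda_i$ are independent of those above. Their intensity is at most $\tau\,d\chi/\chi$, because Eq. (18) is bounded by the scale-invariant measure $d\tau\,d\lambda/\lambda$. For exactly this intensity, their sum is below $\lambda_i$ with probability $e^{-\gamma_E\tau}/\Gamma(1+\tau)$. This is the multiple-emission factor of an additive observable [21]. A smaller intensity can only raise the probability. Multiplying the results for the three chains proves Eq. (14).

**Discussion.** For a wide acceptance, $G_i\to Y+y_i+\ln(m_{T,i}/m_t)-\frac12$, which is the primary-emission exponent. The exponent $H_i$ has the same limit with $Y'$ in place of $Y$.

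For small $R$, Eq. (14) then confines the logarithm of the non-global factor of each top chain between $-(\pi^2/12+\ln4)\tau^2+\mathcal O(\tau^3)$ and zero. The known two-loop hemisphere value $-\pi^2\tau^2/24$ [13] lies in this interval.

| $\mu_h$ | $\tau$ | Range of $P_0$ from Eq. (14) | Eq. (13) exponentiated over the strip |
|---|---|---|---|
| $m_t/2$ | 0.142 | 0.51 – 0.64 | 0.42 |
| $m_t$ | 0.221 | 0.33 – 0.49 | 0.26 |
| $2m_t$ | 0.301 | 0.20 – 0.38 | 0.16 |

*Table 2: The formulas evaluated for top quarks at rest, $y_j\to\infty$, $m_t=172.5$ GeV and fixed $\alpha_s=0.12$. The last column uses $y_{\rm cm}=0$ and decreases for $y_{\rm cm}>0$.*

At $\mathcal O(\alpha_s\alpha^3)$ these configurations have $P_0=1$. For $\mu_h=m_t$, between one half and two thirds of them acquire a central jet. A large departure from fixed order is therefore a real QCD effect. At equal $\mu_h$, however, the exponentiated global-recoil density gives a $P_0$ below the allowed range. The spread between the rows is beyond leading-logarithmic accuracy, and Eq. (8) fixes its first-order term.

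## 4 Two same-sign lepton signature

We now include tree-level decays in the narrow-width approximation. The Born, real and virtual terms are contracted with the decay spin-density matrices. These are bounded and colour neutral, and the decay products follow the boost of Eq. (3). The finiteness argument and Eq. (8) therefore hold with spin correlations. Equation (9) is also unchanged, because soft emission does not depend on spin.

The absence of a generation cut matters here. The two light jets required in Ref. [9] can both come from a hadronic $W$ decay, so the quark $j$ need not be resolved. Equation (7) describes the production stage of $tW$ scattering at NLO throughout this fiducial region. This includes the forward-jet region, where the EW mode becomes a correction of up to 25% [9].

Channel $A$ improves only for observables that require a jet from the production stage. Its inclusive $\mathcal O(\alpha_s^2\alpha^3)$ correction would need two-loop amplitudes. Radiation in the decays is not included, and Eq. (14) applies to stable top quarks.

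## 5 Summary

We have shown that $tW$ scattering can be treated at NLO QCD without a jet cut. The resulting prescription removes the matching ambiguity of Refs. [8,9] at the order where it first appears. Equations (9)–(12) give the leading logarithm of the hardest-jet rapidity distribution in this channel. It is absent at $\mathcal O(\alpha_s\alpha^3)$, and global recoil misdescribes it for every starting scale. Equation (14) bounds the all-order central-jet probability from both sides.

We have not implemented the prescription and give no new hadronic cross sections. In particular, we do not claim to reproduce the individual percentages of Ref. [9]. The NLO statement covers the factorisable terms, and the size of the remaining terms is not determined here. The all-order bounds hold at leading-logarithmic and leading-colour accuracy. Equations (9), (12) and (14) provide analytic tests for any future implementation.
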